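\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\conj}{\overline}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
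\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The Wiman--Edge monodromy by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\begin{abstract}
Farb and Looijenga found four matrices over $\bbZ[\sqrt{5}]$ that generate the monodromy group of the Wiman--Edge pencil. Stover showed by machine computation that this group is cut out by congruence conditions modulo $4$ and $\sqrt{5}$. In this note, we give a short, self-contained proof of his theorem by hand. Three identities between $2 \times 2$ matrices show that a conjugate of the monodromy has index at most two in the congruence subgroup $\Gam_1(\sqrt{5})$ of $\SL_2(\bbZ[\sqrt{5}])$, and an explicit character of level $4$ then identifies it.
\end{abstract}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
%%%%%%%%%%%%%%%%%%%%

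Curves of genus $6$ with a faithful action of the alternating group $\frakA_5$ are parametrized by the Wiman--Edge pencil, whose geometry is developed by Dolgachev, Farb, and Looijenga in \cite{DFL}. Farb and Looijenga \cite{FL} computed generators for its monodromy group $\Gam$, and they applied a criterion of Benoist and Oh \cite{BO} to show that $\Gam$ has finite index in $\SL_2(\bbZ[\sqrt{5}])$. They asked whether $\Gam$ is determined by its reduction modulo $\sqrt{5}$ \cite[Qn.~4.4]{FL}. Stover \cite[Thm.~A]{Stover} proved that exactly one more condition is needed, a congruence modulo $4$. The purpose of this note is to give an elementary proof of Stover's theorem.

To state it, write $\calO$ for the ring of integers of $\bbQ(\sqrt{5})$, and put $\calO_o = \bbZ[\sqrt{5}]$ and $\frakp_5 = \sqrt{5}\, \calO$. Then $\calO / \frakp_5 = \bbF_5$ and $\calO / 2\calO = \bbF_4$. The map $M \mapsto \Id + 2M$ identifies the additive group $\fraksl_2(\bbF_4)$ with the kernel of $\SL_2(\calO / 4\calO) \to \SL_2(\bbF_4)$. Set
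\[
\phi \begin{pmatrix} x_1 & x_2 \\ x_3 & x_1 \end{pmatrix} = \Tr_{\bbF_4 / \bbF_2}(x_1 + x_2 + x_3),
\]
and let $C_4 < \fraksl_2(\bbF_4)$ be the kernel of $\phi$.

%%%%%%%%%%%%%%%%%%%%
\begin{thma}[Stover]
Let $\Gam$ be the Wiman--Edge monodromy group.
\begin{enumerate}
\item The image of $\Gam$ in $\SL_2(\calO / \frakp_5)$ is a unipotent group of order five.
\item The image $\conj{\Gam}$ of $\Gam$ in $\SL_2(\calO / 4\calO)$ is an extension
\[
1 \to C_4 \to \conj{\Gam} \to \SL_2(\bbF_2) \to 1.
\]
\end{enumerate}
Moreover, $\Gam$ is the full preimage of the product of these two images, whether taken in $\SL_2(\calO)$ or in $\SL_2(\calO_o)$. In particular, it contains the principal congruence subgroup of level $4 \frakp_5$, and it has index $480$ in $\SL_2(\calO)$.
\end{thma}
%%%%%%%%%%%%%%%%%%%%

The proof in \cite{Stover}, which is the only earlier one we know, starts from Yoshida's presentation of $\PSL_2(\calO)$. It uses Magma to compute the index of $\Gam$, to recognize congruence subgroups among the normal subgroups of index $60$, $120$, and $3840$, and to test containment in $\Gam$.

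We instead compare $\Gam$ with a group in which it has index two. In \S\ref{sec:Facts} we conjugate $\Gam$ into $\Gam_1(\sqrt{5}) < \SL_2(\calO_o)$ and show that the latter group is generated by elementary matrices. In \S\ref{sec:Mono} we bound the index by two using three matrix identities, and we write down the character whose kernel is the monodromy. The only result we quote is the list of generators from \cite{FL}, which is also the starting point of \cite{Stover}. We need no presentation, no computer, no form of the congruence subgroup property, and no prior knowledge that $\Gam$ has finite index. For the geometric applications of Theorem~A, which we do not revisit, see \cite[\S\S 4--6]{Stover}.

%%%%%%%%%%%%%%%%%%%%
\section{Notation and elementary generators}\label{sec:Facts}
%%%%%%%%%%%%%%%%%%%%

Throughout, $s = \sqrt{5}$ and $X = (1 + s)/2$. Thus $\calO = \bbZ[X]$, and $\calO_o = \bbZ + 2\calO$ is the preimage of $\bbF_2 \subset \bbF_4$. We have $\calO_o / s \calO_o = \calO / \frakp_5$. The ring $\calO_o$ contains the units
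\[
\ep = X^3 = s + 2, \qquad \ep^{-1} = s - 2 = \ep - 4.
\]
For $x, y \in \calO_o$ and $u \in \calO_o^*$, define
\begin{align*}
U(x) &= \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix} & L(y) &= \begin{pmatrix} 1 & 0 \\ -sy & 1 \end{pmatrix} \\
D(u) &= \begin{pmatrix} u & 0 \\ 0 & u^{-1} \end{pmatrix} & \sig &= \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}
\end{align*}
and abbreviate $\tau = U(1)$ and $\lam = L(1)$. Note the factor $-s$ in the definition of $L$, which gives $L(y) = \sig U(sy) \sig^{-1}$. If $u = 1 - sxy$ is a unit, then $U(x) L(y) U(-x/u) = \left(\begin{smallmatrix} u & 0 \\ -sy & 1/u \end{smallmatrix}\right)$, and we obtain the standard identity
\begin{equation}\label{eq:Diag}
D(u) = U(x)\, L(y)\, U(-x/u)\, L(-uy).
\end{equation}

Our one input from the geometry of the pencil is the following.

%%%%%%%%%%%%%%%%%%%%
\begin{thm}[Cor.~4.3 \cite{FL}]\label{thm:FL}
In a suitable basis, $\Gam$ is generated by:
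\begin{align*}
\gam_\al &= \begin{pmatrix} 1 & s \\ 0 & 1 \end{pmatrix} & \gam_{\al'} &= \begin{pmatrix} 1 & 0 \\ -s & 1 \end{pmatrix} \\
\gam_\beta &= \begin{pmatrix} 1 + \ep & \ep \\ -\ep & 1 - \ep \end{pmatrix} & \gam_{\beta'} &= \begin{pmatrix} 1 + \ep^{-1} & \ep^{-1} \\ -\ep^{-1} & 1 - \ep^{-1} \end{pmatrix}
\end{align*}
\end{thm}
%%%%%%%%%%%%%%%%%%%%

The matrix $\kappa = \left(\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right)$ takes the common fixed vector $v = \left(\begin{smallmatrix} 1 \\ -1 \end{smallmatrix}\right)$ of $\gam_\beta$ and $\gam_{\beta'}$ to $\left(\begin{smallmatrix} 1 \\ 0 \end{smallmatrix}\right)$. Conjugating the four generators in the order listed gives
\begin{equation}\label{eq:Lam}
\Lam := \kappa \Gam \kappa^{-1} = \big\langle\, \tau \lam \tau^{-1},\ \lam,\ U(\ep),\ U(\ep^{-1}) \,\big\rangle.
\end{equation}
This is a subgroup of
\[
G = \Gam_1(\sqrt{5}) = \left\{ g \in \SL_2(\calO_o)\ :\ g \equiv \begin{pmatrix} 1 & * \\ 0 & 1 \end{pmatrix} \bmod s \right\}.
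\]

We now find generators for $G$. Let $\Del$ be the upper-triangular subgroup of $\SL_2(\calO_o)$. Although $\calO_o$ is not Euclidean, one can divide with remainder in a column of a matrix of determinant one.

%%%%%%%%%%%%%%%%%%%%
\begin{lem}\label{lem:Euclid}
The group $\SL_2(\calO_o)$ is generated by $\Del$ and $\sig$.
\end{lem}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\begin{proof}
Let $N(x + ys) = |x^2 - 5y^2|$ be the absolute norm on $\bbQ(s)$, and let $g = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \SL_2(\calO_o)$ with $c \neq 0$. The lower left entry of $\sig U(-q) g$ is $qc - a$. By induction on $N(c)$, it suffices to find $q \in \calO_o$ with $N(a/c - q) < 1$.

Choose $q$ so that $a/c - q = x + ys$ with $x, y \in \bbQ$ and $|x|, |y| \le \frac{1}{2}$. If $5y^2 < 1$, we are done. Otherwise $1 \le 5y^2 \le \frac{5}{4}$, and we change $q$ by $\pm 1$ to arrange that $\frac{1}{2} \le |x| \le 1$. Now $0 \le 5y^2 - x^2 \le 1$, and the upper bound is strict unless $|x| = |y| = \frac{1}{2}$.

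In that last case $a/c$ lies in $\calO$ but not in $\calO_o$. Then $1/c = (a/c)d - b$ lies in $\calO$, so $N(c) = 1$. Hence $1/c$ is, up to sign, the Galois conjugate of $c$, and so it belongs to $\calO_o$. This gives $a/c \in \calO_o$, a contradiction.
\end{proof}
%%%%%%%%%%%%%%%%%%%%

We pass to $G$ by means of the Bruhat decomposition, using the fact that every nonzero residue modulo $s$ is represented by a unit.

%%%%%%%%%%%%%%%%%%%%
\begin{lem}\label{lem:Gens}
The group $G$ is generated by the matrices $U(x)$ and $L(y)$ with $x, y \in \calO_o$.
\end{lem}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\begin{proof}
Let $E \le G$ be the group they generate. Each $D(u)$ normalizes $E$, so $H = \{ e D(u) : e \in E,\ u \in \calO_o^* \}$ is a group containing $\Del$. We claim that
\[
\SL_2(\calO_o) = H \cup H \sig \Del.
\]
By Lemma~\ref{lem:Euclid}, it is enough to show that this union is stable under right multiplication by $\Del$ and by $\sig$, which has finite order. Since $\sig D(u) = D(u^{-1}) \sig$, the set $H \sig \Del$ is the union of the cosets $H \sig U(x)$. Thus the only point to check is that each $H \sig U(x) \sig$ lies in $H \cup H \sig \Del$.

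As $\sig U(sy) = L(y) \sig$, the coset $H \sig U(x)$ depends only on $x$ modulo $s$. Since $\ep \equiv 2 \bmod s$, we may assume that $x \in \{0, \pm 1, \pm \ep\}$. If $x = 0$, then $\sig U(x) \sig = D(-1) \in H$. Otherwise $x$ is a unit, and
\[
\sig U(x) \sig = \begin{pmatrix} -1 & 0 \\ x & -1 \end{pmatrix} = \begin{pmatrix} -1/x & 1 \\ 0 & -x \end{pmatrix} \sig\, U(-1/x) \in \Del \sig \Del.
\]
This proves the claim.

Modulo $s$, the groups $G$, $H$, and $\Del$ are upper triangular and $\sig$ is not. Therefore $G$ is disjoint from $H \sig \Del$, and every $g \in G$ has the form $e D(u)$ with $e \in E$. Then $D(u) \in G$, so $u = 1 - sy$ for some $y \in \calO_o$. Equation~\eqref{eq:Diag} with $x = 1$ gives $D(u) \in E$, hence $g \in E$.
\end{proof}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\begin{rem}
We claim no novelty for these two lemmas. Far more general theorems on elementary generation are due to Vaserstein \cite{Vaserstein} and Liehl \cite{Liehl}, and the direct proofs above serve to avoid those deeper results. The estimate in Lemma~\ref{lem:Euclid} is of the kind classically used for Euclidean real quadratic fields \cite[Ch.~XIV]{HW}. For the analogous non-maximal order $\bbZ[\sqrt{-3}]$, see Dennis \cite{Dennis}.
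\end{rem}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\section{Determination of the monodromy}\label{sec:Mono}
%%%%%%%%%%%%%%%%%%%%

The following proposition is the main step toward Theorem~A.

%%%%%%%%%%%%%%%%%%%%
\begin{prop}\label{prop:Index}
The group $\Lam$ has index at most two in $G$.
\end{prop}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\begin{proof}
Put $\nu = L(-\ep)$, so that $\lam^4 \nu = L(-\ep^{-1})$. Since $\calO_o = \bbZ + \bbZ \ep$, Lemma~\ref{lem:Gens} says that $G$ is generated by $\tau$, $U(\ep)$, $\lam$, and $\nu$. Multiplying out, using $\ep(s - 2) = 1$, we find:
\begin{align}
\lam \tau \lam &= \begin{pmatrix} 1 - s & 1 \\ 5 - 2s & 1 - s \end{pmatrix} = U(-\ep)\, \lam^4 \nu\, U(-\ep) \label{eq:First} \\
\tau \lam \tau &= \begin{pmatrix} 1 - s & 2 - s \\ -s & 1 - s \end{pmatrix} = \nu\, U(-\ep^{-1})\, \nu \label{eq:Second}
\end{align}

We first show that $\Lam$ is normal in $G$. Let $G$ act by right multiplication on the cosets $\Lam g$. By \eqref{eq:Lam}, and because $\tau$ commutes with every $U(x)$, each of $\lam$, $U(\ep)$, and $U(\ep^{-1})$ fixes both $\Lam$ and $\Lam \tau$. Applying the two sides of \eqref{eq:First} to the coset $\Lam$ therefore gives $\Lam \tau = \Lam \nu\, U(-\ep)$, and so
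\[
\Lam \nu = \Lam \tau\, U(\ep) = \Lam \tau.
\]
In particular, $G$ is generated by $\Lam$ and $\tau$, and $U(\ep^{-1})$ fixes $\Lam \nu$. Applying the two sides of \eqref{eq:Second} to $\Lam$ now gives
\[
\Lam \tau^2 = \Lam \nu^2.
\]
Since $\lam \in \Lam$ commutes with $\nu$, it fixes this coset, which means that $\tau^2 \lam \tau^{-2} \in \Lam$. Conjugation by $\tau$ thus takes all four generators in \eqref{eq:Lam} into $\Lam$. We also have $\tau^4 = U(\ep) U(-\ep^{-1}) \in \Lam$, so
\[
\Lam = \tau^4 \Lam \tau^{-4} \subseteq \tau \Lam \tau^{-1} \subseteq \Lam.
\]
Hence $\Lam$ is normal in $G$, and $G / \Lam$ is a cyclic group of order dividing four, generated by the image of $\tau$.

It remains to show that $\tau^2 \in \Lam$. Fourth powers are trivial in $G / \Lam$, so the images of $U(x)$ and $L(y)$ there depend only on $x$ and $y$ modulo $4 \calO_o$. Consider the unit
\[
u = -\ep^2 = -9 - 4s = 1 - 2 s \ep,
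\]
which is congruent to $-1$ modulo $4 \calO_o$. Whenever $xy = 2\ep$, Equation~\eqref{eq:Diag} shows that $D(u)$ has the same image as $U(2x) L(2y)$ in the abelian group $G / \Lam$. For $(x, y) = (2\ep, 1)$ this is the image of $U(4\ep) \lam^2$, which is trivial. For $(x, y) = (1, 2\ep)$ it is the image of $\tau^2 L(4\ep)$, which equals that of $\tau^2$. Therefore $\tau^2 \in \Lam$.
\end{proof}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\begin{rem}
Equations \eqref{eq:First} and \eqref{eq:Second} come from the familiar rewriting, over a field, of a product of three elementary matrices with the upper and lower types interchanged. Here the only denominator is the unit $2 - s$, so the rewriting takes place in $G$. Comparing factorizations of a diagonal matrix such as \eqref{eq:Diag} is a standard source of relations; it underlies the Dennis--Stein symbols \cite{DS}.
\end{rem}
%%%%%%%%%%%%%%%%%%%%

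Next we construct the character that detects $\Lam$. Let $Q$ be the preimage of $\SL_2(\bbF_2)$ in $\SL_2(\calO / 4\calO)$, so the preimage of $Q$ in $\SL_2(\calO)$ is $\SL_2(\calO_o)$. Since $\SL_2(\bbZ/4)$ maps onto $\SL_2(\bbF_2) \cong \frakS_3$, every element of $Q$ can be written as $(\Id + 2M) h$ with $M \in \fraksl_2(\bbF_4)$ and $h \in \SL_2(\bbZ/4)$. Let $\sgn(h) \in \bbF_2$ be the parity of the image of $h$ in $\frakS_3$.

%%%%%%%%%%%%%%%%%%%%
\begin{lem}\label{lem:Chi}
The formula
\[
\chi\big( (\Id + 2M) h \big) = \phi(M) + \sgn(h)
\]
defines a homomorphism $\chi : Q \to \bbF_2$. Regarded as a character of $\SL_2(\calO_o)$, it vanishes on $\Lam$ and satisfies $\chi(\tau) = 1$.
\end{lem}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\begin{proof}
An element of $Q$ determines $h$ modulo $2$, and it determines $M$ up to an element of $\fraksl_2(\bbF_2)$. As $\Tr_{\bbF_4 / \bbF_2}$ vanishes on $\bbF_2$, the map $\chi$ is well defined.

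To see that $\chi$ is a homomorphism, we must check that $\phi$ is invariant under conjugation by $\SL_2(\bbF_2)$. We have $\phi(M) = \Tr_{\bbF_4 / \bbF_2}(\tr(MJ))$, where $J = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 1 \end{smallmatrix}\right)$ has order three in $\SL_2(\bbF_2)$. The conjugates of $J$ in this group are $J$ and $J^2 = J + \Id$, so invariance follows from $\tr(M) = 0$.

Now $\chi(\tau) = \sgn(\tau) = 1$ and $\chi(U(2X)) = \Tr_{\bbF_4 / \bbF_2}(X) = 1$. Since $s = 2X - 1$, it follows that $\chi$ vanishes on $U(s)$, hence on $U(\ep^{\pm 1}) = U(s) \tau^{\pm 2}$. The other two generators $\lam$ and $\tau \lam \tau^{-1}$ of $\Lam$ are conjugate to $U(s)$ in $\SL_2(\calO_o)$.
\end{proof}
%%%%%%%%%%%%%%%%%%%%

We can now assemble the proof of the main result.

%%%%%%%%%%%%%%%%%%%%
\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{lem:Chi}, the group $G \cap \ker \chi$ contains $\Lam$ and has index two in $G$. By Proposition~\ref{prop:Index}, it equals $\Lam$. Since $G$ is the stabilizer of $\kappa v$ modulo $s$, conjugating back by $\kappa$ gives
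\begin{equation}\label{eq:Final}
\Gam = \big\{ g \in \SL_2(\calO_o)\ :\ g v \equiv v \bmod s,\ \ \chi(g) = 0 \big\}.
\end{equation}
Let $P < \SL_2(\bbF_5)$ be the stabilizer of $v$, and let $K < Q$ be the kernel of $\chi$. A matrix in $\SL_2(\calO)$ that reduces into $K$ automatically lies in $\SL_2(\calO_o)$. Thus \eqref{eq:Final} says that $\Gam$ is the preimage of $P \times K$ under
\[
\SL_2(\calO) \to \SL_2(\calO / \frakp_5) \times \SL_2(\calO / 4\calO),
\]
and also under the restriction of this map to $\SL_2(\calO_o)$.

The displayed map is onto. Indeed, $\SL_2$ of a local ring is generated by elementary matrices, and the Chinese remainder theorem lifts an elementary matrix in either factor to one that is trivial in the other. The two images of $\Gam$ are therefore exactly $P$ and $K$.

The group $P$ is unipotent of order five. The restriction of $\chi$ to $\fraksl_2(\bbF_4)$ is the nonzero map $\phi$, so $K$ meets $\fraksl_2(\bbF_4)$ in $C_4$ and maps onto $\SL_2(\bbF_2)$. This is the asserted exact sequence. Finally,
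\[
[\SL_2(\calO) : \Gam] = [\SL_2(\bbF_5) : P]\, [\SL_2(\bbF_4) : \SL_2(\bbF_2)]\, [Q : K] = 24 \cdot 10 \cdot 2 = 480. \qedhere
\]
\end{proof}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
\begin{rem}
The exact sequence alone does not single out $\conj{\Gam}$ inside $Q$: omitting $\sgn$ from the definition of $\chi$ gives a second character whose kernel fits into the same sequence. Equation~\eqref{eq:Final} settles which one occurs, and it is an explicit test for membership in $\Gam$. For example, $\tau^5$ is trivial modulo $\frakp_5$ but has $\chi(\tau^5) = 1$, so it witnesses the negative answer to \cite[Qn.~4.4]{FL}.
\end{rem}
%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%

\end{document}
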